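\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title[Spectral edges of sparse geometric models]{Spectral edges of sparse random geometric graphs and Euclidean random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Euclidean random matrix has entries $f(x-y)$, where $x$ and $y$ range over a random point cloud. The adjacency matrix of the random geometric graph is the main example. At constant density the bulk of the spectrum obeys a law of large numbers and a central limit theorem, but little has been known about the extreme eigenvalues.

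We determine both spectral edges, in every dimension and for a broad class of kernels that may change sign. The largest eigenvalue is asymptotic to $\kappa(f)\log n/\log\log n$, where $\kappa(f)$ solves a quadratic variational problem on the $\ell^1$-sphere. This gives the spectral radius, which Bordenave (2008) left undetermined. On the scale $1/\log\log n$ the top eigenvalues converge to a Poisson process, the largest has Gumbel fluctuations, and the eigenvectors are localized. For the random geometric graph the two edges are asymptotically independent, and in the plane the smallest eigenvalue is asymptotic to $-\frac14\log n/\log\log n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The random geometric graph is the basic model of a network in space. Its vertices are random points, and two of them are joined when they are close. Its adjacency matrix belongs to the class of \emph{Euclidean random matrices}, introduced by M\'ezard, Parisi and Zee \cite{MPZ}. The entries of such a matrix are strongly dependent. The graph also contains many short cycles, so the tree approximations used for other sparse graphs are not available.

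For Erd\H{o}s--R\'enyi graphs of small mean degree, the edge of the spectrum is understood in detail. The size of the top eigenvalue was found in \cite{KS}, and Poisson statistics and localization were proved in \cite{ADK,HM}.

For geometric models of constant density, the known limit theorems concern the bulk. Bordenave \cite{Bor} proved convergence of the empirical spectral distribution, and Hirsch, Nam and Otto \cite{HNO} recently proved a central limit theorem for the graph. Bordenave left the spectral radius undetermined and gave an upper bound of order $\|f\|_\infty\log n/\log\log n$. Simulations show localized eigenvectors at both ends of the spectrum of the graph \cite{SD}. To our knowledge, no limit law has been proved for an extreme eigenvalue in this regime, and even the first-order size of the smallest eigenvalue has been unknown.

In this paper we find the location, the fluctuations and the eigenvectors at both edges. The results hold for general kernels and for a polylogarithmic range of densities.

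\subsection{Main results}
Fix $d\ge1$ and a norm $\|\cdot\|$ on $\R^d$.

\begin{definition}[Admissible kernel]
A function $f:\R^d\to\R$ is \emph{admissible} if
\begin{equation}\label{kernel}
f(x)=g(x)+\int_{(0,1]}\1\{\|x\|\le\rho\}\,\sigma(d\rho),
\end{equation}
where $\sigma$ is a finite signed measure and $g$ is an even Lipschitz function with $|g(x)|\le Ce^{-c\|x\|}$.
\end{definition}

Indicators of balls and annuli are admissible, as are Gaussian and exponential kernels.

\begin{definition}[Euclidean random matrix]
Let $\mathcal P$ be a Poisson process of intensity $\gamma=\gamma_n$ on the cube $\Lambda=[0,L]^d$, where $\gamma L^d=n$. The associated \emph{Euclidean random matrix} is $M=(f(x-y))_{x,y\in\mathcal P}$.
\end{definition}

We write $\lambda_1(M)\ge\lambda_2(M)\ge\cdots$ for its eigenvalues and $v_1,v_2,\dots$ for orthonormal eigenvectors. Throughout, we assume that for some constant $K$,
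\begin{equation}\label{range}
(\log n)^{-K}\le\gamma\le(\log n)^{1-1/K}.
\end{equation}
Put
\[
b_n=\log\Big(\frac{\log n}{\gamma}\Big),\qquad k_n=\frac{\log n}{b_n}.
\]
For constant $\gamma$ we have $b_n\sim\log\log n$ and $k_n\sim\log n/\log\log n$. Finally, define
\begin{equation}\label{kappa}
\kappa(f)=\sup\Big\{\sum_{i,j=1}^q f(x_i-x_j)u_iu_j:\ q\ge1,\ x_i\in\R^d,\ u_i\in\R,\ \sum_{i=1}^q|u_i|=1\Big\}.
\end{equation}
This constant is nonnegative. It vanishes only when every matrix $(f(x_i-x_j))$ is negative semidefinite.

\begin{maintheorem}[Law of large numbers and Poisson statistics]\label{thm1}
Let $f$ be admissible with $\kappa=\kappa(f)>0$. There is a deterministic sequence $a_n=(\kappa+o(1))k_n$ such that, for every fixed $j$,
\[
\Big(\frac{b_n}{\kappa}\big(\lambda_i(M)-a_n\big)\Big)_{1\le i\le j}\ \Longrightarrow\ (\chi_i)_{1\le i\le j},
\]
where $\chi_1>\chi_2>\cdots$ are the points of a Poisson process on $\R$ with intensity $e^{-t}dt$. In particular,
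\[
\P\big(\lambda_1(M)\le a_n+\kappa t/b_n\big)\to\exp(-e^{-t}),\qquad t\in\R.
\]
\end{maintheorem}

Applied to $-f$, the theorem describes the lower edge. Hence, for every admissible kernel, the spectral radius satisfies
\[
\|M\|/k_n\to\max\{\kappa(f),\kappa(-f)\}\quad\text{in probability}.
\]

\begin{maintheorem}[Localization of the edge eigenvectors]\label{thm2}
In the setting of Theorem \ref{thm1}, fix $j\ge1$ and $p>0$. With high probability there are cubes $Q_1,\dots,Q_j$, with disjoint interiors and side $O((\log\log n)^8)$, such that for each $i\le j$,
\[
\sum_{x\in\mathcal P\setminus Q_i}v_i(x)^2\le(\log n)^{-p},\qquad
\#(\mathcal P\cap Q_i)=(1+o(1))k_n,\qquad
\|v_i\|_\infty=\frac{1+o(1)}{\sqrt{k_n}}.
\]
\end{maintheorem}

Thus each edge eigenvector lives on about $k_n$ points, and has nearly the same modulus on almost all of them.

Now take $f_0(x)=\1\{\|x\|\le1\}$. Then $A=M-I$ is the adjacency matrix of the random geometric graph, whose mean degree is of order $\gamma$. Put $\kappa_-=\kappa(-f_0)$.

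\begin{maintheorem}[Both edges of the random geometric graph]\label{thm3}
We have $\kappa(f_0)=1$ and $\frac16\le\kappa_-\le\frac12$. Thus Theorems \ref{thm1} and \ref{thm2} apply to both edges of $A$, and
\[
\lambda_{\max}(A)/k_n\to1,\qquad\lambda_{\min}(A)/k_n\to-\kappa_-\qquad\text{in probability}.
\]
The two limiting Poisson processes are independent. For the Euclidean norm,
\[
\kappa_-=\tfrac16\ \text{ if }d=1,\qquad\kappa_-=\tfrac14\ \text{ if }d=2,\qquad\kappa_-\to\tfrac12\ \text{ as }d\to\infty.
\]
\end{maintheorem}

\begin{remark}[Clique number and maximum degree]
The clique number and the maximum degree are both $(1+o(1))k_n$ \cite{McD,Pen}. The limit $\lambda_{\max}(A)/k_n\to1$ follows at once and is not new. Each of these two integer statistics concentrates on two consecutive values \cite{Pen,Mul}. Theorem \ref{thm1} shows that the eigenvalue retains no such lattice effect, although $A$ has entries $0$ and $1$.
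\end{remark}

\begin{remark}[The centering]
The sequence $a_n$ is a quantile of the largest eigenvalue of one small cube, defined in \eqref{an}. We identify it explicitly only to first order.
\end{remark}

\begin{remark}[Fixed number of points]
All three theorems also hold for $n$ independent uniform points in $\Lambda$, which is the model of \cite{Bor}. See Remark \ref{binomial}.
\end{remark}

\subsection{Related results}

\subsubsection{Geometric models}
Preciado and Jadbabaie \cite{PJ} bounded the spectral radius of the random geometric graph through its spectral moments, with epidemic thresholds in mind. Edge eigenvalues have been studied when the degrees are large and the matrix approximates a deterministic integral or differential operator \cite{Bor,AABR,DH}. There is also a theory in which the dimension grows with $n$ \cite{CZ}. In the range \eqref{range} the mechanism is different, since the edge is produced by rare dense clusters.

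\subsubsection{Sparse graphs and random potentials}
In a sparse Erd\H{o}s--R\'enyi graph the top eigenvalue comes from a vertex of high degree, and is asymptotic to the square root of that degree \cite{KS}. Its finer behavior is determined by integer statistics of a small tree around this vertex \cite{ADK,HM}. In our setting about $k_n$ points contribute on an equal footing.

The closest analogue is the Anderson model with doubly exponential tails. For that model, Biskup and K\"onig \cite{BK} proved Poisson statistics with an implicit centering. They compare the operator with independent boxes, and control the tail of the local eigenvalue by shifting the potential. We also compare with independent boxes. A point process has no potential to shift, however, and the tail estimate needs a different argument.

\subsection{Notations}
We write $b=b_n$ and $k=k_n$. The constants $C,c>0$ depend only on $f$, $d$, $K$ and the norm, and may change from line to line. The volume of a set $S$ is $|S|$.

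For a finite configuration $\omega$, let $M(\omega)=(f(x-y))_{x,y\in\omega}$. Let $N(\omega)$ be its number of points, $\omega(S)$ its number of points in $S$, and $Y(\omega)=\lambda_1(M(\omega))$, with $Y(\emptyset)=-\infty$. By interlacing, $Y$ is nondecreasing in $\omega$.

We use the Mecke formula \cite[Theorem 4.4]{LP}. If $\omega$ is a Poisson process of intensity $\gamma$ on $Q$ and $F\ge0$, then
\begin{equation}\label{mecke}
\E\sum_{\substack{z_1,\dots,z_j\in\omega\\ \text{distinct}}}F(z_1,\dots,z_j,\omega)=\gamma^j\int_{Q^j}\E F\big(z_1,\dots,z_j,\omega\cup\{z_1,\dots,z_j\}\big)\,dz.
\end{equation}

\subsection{Idea of proof}\

\noindent\emph{Reduction to independent blocks.}
The points in regions of moderate density span a matrix of small norm, and the dense regions fall apart into small clusters. Each cluster is controlled by \eqref{kappa}, which is a signed version of the Motzkin--Straus program \cite{MS}. For graphs with random edge weights, a splitting of this kind was combined with an $\ell^1$ variational problem by Ganguly and Nam \cite{GN} and by Lee and Nam \cite{LN}. We need the splitting up to an error $o(1/b)$, and obtain this from the decay of eigenvectors away from the dense regions.

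\smallskip\noindent\emph{The tail of one block.}
Let $T(y)$ be the probability that the largest eigenvalue of a block exceeds $y$. Normalize $\kappa=1$. The main task is to show that
\[
T(y+t/b)\sim e^{-t}T(y)\qquad\text{for }y\sim k.
\]
We have no asymptotic formula for $T$, and the optimizers in \eqref{kappa} need not be unique or explicit. The argument uses neither.

Every nearly optimal cluster has a spectral gap of order $k$. As a result, a few additional points $z_i$ raise the eigenvalue by $\sum_i s(z_i)$, up to a small error, for a function $s$ determined by the cluster. We set aside a sparse random subset of the points and condition on the rest. The eigenvalue then becomes a compound Poisson sum, to which a local limit theorem applies if $s$ is not concentrated near a lattice.

To verify this, we first prove a rough comparison between $T(y)$ and $T(y-1)$. Through the Mecke formula, the comparison shows that a conditioned cluster does not crowd into thin shells. This makes $s$ nearly continuous, so that it takes a continuum of values.

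\subsection{Organization of paper}
Section \ref{sec2} contains the deterministic estimates and the first-order tail of a block. Section \ref{sec3} treats the tail on the fluctuation scale. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec4}. Section \ref{sec5} studies the constant $\kappa$ and proves Theorem \ref{thm3}. The appendix contains the estimate for compound Poisson sums.

\section{First-order bounds on the largest eigenvalue}\label{sec2}

In Sections \ref{sec2}--\ref{sec4} we divide $f$ by $\kappa(f)$, so that $\kappa=1$. Then for every configuration, with repeated points allowed, and every vector $u$,
\begin{equation}\label{l1}
\langle u,M(\omega)u\rangle\le\|u\|_1^2.
\end{equation}
Let $r=\lceil(\log k)^2\rceil$. Partition $\Lambda$ into $J$ congruent cubes of side $\ell\in[r^4,2r^4]$, called \emph{blocks}, and let $Q$ be one of them. By \eqref{range},
\begin{equation}\label{scales}
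kb=\log n,\qquad b\asymp\log k,\qquad \frac k\gamma=\frac{e^b}{b},\qquad|Q|=e^{o(b)},\qquad J=n^{1+o(1)}.
\end{equation}

\subsection{Nearly extremal configurations}

\begin{lemma}\label{gap}
Every configuration satisfies $Y\le N$ and $\lambda_2(M(\omega))\le8N/\pi^2$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{l1} and the Cauchy--Schwarz inequality. For the second, let $v,v'$ be orthonormal eigenvectors for $\lambda_1,\lambda_2$, and put $u_\theta=v\cos\theta+v'\sin\theta$. By \eqref{l1}, $\lambda_2\le\|u_\theta\|_1^2$ for every $\theta$. The average of $\|u_\theta\|_1$ over $\theta\in[0,2\pi]$ is
\[
\frac2\pi\sum_x\sqrt{v(x)^2+v'(x)^2}\le\frac2\pi\sqrt{2N}.\qedhere
\]
\end{proof}

Call $\omega\subset Q$ \emph{$\e$-extremal} if $N\le(1+\e)k$ and $Y\ge(1-\e)k$. We always take $\e$ small. Since $8/\pi^2<0.82$, such a configuration has $\lambda_2\le Y-k/10$. Let $v$ be its unit top eigenvector, and define
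\[
w(z)=\sum_{x\in\omega}f(z-x)v(x),\qquad s(z)=\frac{w(z)^2}{Y}.
\]
For $x\in\omega$ we have $s(x)=Yv(x)^2$. For $0<h<1$, let
\[
\Xi(h)=\sup_{z\in Q,\ 0\le\rho\le1}\omega\big(\{x:\ |\|x-z\|-\rho|\le h\}\big)
\]
be the largest number of points in a thin shell.

\begin{lemma}\label{score}
Let $\omega$ be $\e$-extremal.
\begin{enumerate}
\item[(a)] We have $1-2\e\le\max_{x\in\omega}s(x)\le\sup_zs(z)\le1+C\sqrt\e$ and $\int s\le C$.
\item[(b)] For $j\le4k^{1/4}$ and any points $z_1,\dots,z_j$,
\[
Y(\omega\cup\{z_1,\dots,z_j\})=Y(\omega)+\sum_{i\le j}s(z_i)+O(j^2/k).
\]
\item[(c)] If $z,z'\in Q$ and $\|z-z'\|\le h$, then $|s(z)-s(z')|\le C(h+\Xi(h)/k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\max_xYv(x)^2\ge Y/N\ge1-2\e$. Next, add the point $z$ to $\omega$, and apply \eqref{l1} to $v$ extended by the value $\pm t$ at $z$, where $t>0$. This gives
\[
Y+2t|w(z)|+t^2f(0)\le(\sqrt N+t)^2.
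\]
Since $N-Y\le2\e k$, the choice $t=\sqrt{\e k}$ yields $|w(z)|\le(1+C\sqrt\e)\sqrt k$. This proves the upper bound on $s$. Finally, $\|w\|_{L^2}\le\|f\|_{L^2}\|v\|_1\le C\sqrt N$.

(b) Put $\mathbf w=(w(z_i))_{i\le j}$ and $S=\sum_is(z_i)=\|\mathbf w\|_2^2/Y$, so that $S\le2j$. The new diagonal block has norm at most $Cj$, and the new off-diagonal block has norm at most $C\sqrt{jk}$. The Rayleigh quotient of $(v,\mathbf w/Y)$ is
\[
\frac{Y+2S+O(j^2/k)}{1+S/Y}=Y+S+O(j^2/k),
\]
which gives the lower bound.

For the upper bound, write a unit vector as $(\alpha v+u,\mathbf t)$ with $u\perp v$. Its quadratic form is at most
\[
Y\alpha^2+\Big(Y-\frac k{10}\Big)\|u\|_2^2+2\|\mathbf w\|_2\|\mathbf t\|_2+C\sqrt{jk}\,\|u\|_2\|\mathbf t\|_2+Cj\|\mathbf t\|_2^2.
\]
Since $C\sqrt{jk}\|u\|_2\|\mathbf t\|_2\le\frac k{10}\|u\|_2^2+C'j\|\mathbf t\|_2^2$, this is at most
\[
Y-(Y-Cj)\|\mathbf t\|_2^2+2\|\mathbf w\|_2\|\mathbf t\|_2\le Y+\frac{\|\mathbf w\|_2^2}{Y-Cj}=Y+S+O(j^2/k).
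\]

(c) By (a), $\|v\|_\infty\le Ck^{-1/2}$ and $|w|\le Ck^{1/2}$. If $\1\{\|z-x\|\le\rho\}\ne\1\{\|z'-x\|\le\rho\}$, then $|\|z-x\|-\rho|\le h$. Hence \eqref{kernel} gives
\[
\sum_{x\in\omega}|f(z-x)-f(z'-x)|\le C(hN+\Xi(h)).
\]
Thus $|w(z)-w(z')|\le Ck^{-1/2}(hk+\Xi(h))$, and the claim follows.
\end{proof}

We also record a cruder bound, which does not require extremality. If $N\le2k$ and $j\le4k^{1/4}$, the norm estimates in the proof of (b) give
\begin{equation}\label{weyl}
Y(\omega\cup\{z_1,\dots,z_j\})\le\max\{Y(\omega),Cj\}+C\sqrt{jk}.
\end{equation}

\subsection{First-order tail of a block}
From now on $\omega=\mathcal P\cap Q$ and $T(y)=\P(Y(\omega)>y)$. We use the elementary bounds
\begin{equation}\label{poisson}
e^{-\mu}(\mu/j)^j\le\P(\mathrm{Poisson}(\mu)\ge j)\le\mu^j/j!\le(e\mu/j)^j.
\end{equation}

\begin{proposition}\label{first}
For every fixed $a>0$,
\[
T(ak)=n^{-a+o(1)},\qquad\P(N\ge ak)=n^{-a+o(1)}.
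\]
\end{proposition}

\begin{proof}
The second estimate follows from \eqref{scales} and \eqref{poisson}. Since $Y\le N$, it also gives the upper bound in the first.

For the lower bound, fix $\e>0$. Choose distinct points $x_1,\dots,x_q$ and nonzero weights $u_i$ for which the sum in \eqref{kappa} exceeds $1-\e$. By \eqref{kernel}, $f(\theta x)\to f(x)$ as $\theta\uparrow1$. Moreover, $f$ is continuous except on countably many spheres of positive radius centered at the origin. After a slight contraction of the configuration, we may therefore assume that $f$ is continuous at every $x_i-x_j$.

Take disjoint balls $B_i$ around the $x_i$ such that $|f(x-y)-f(x_i-x_j)|\le\e$ on $B_i\times B_j$. For large $n$, a translate of their union lies in $Q$. Put $a'=a/(1-3\e)$. By \eqref{poisson}, with probability at least $n^{-a'+o(1)}$, each $B_i$ contains at least $\lceil a'k|u_i|\rceil$ points.

On this event, consider the vector equal to $\operatorname{sign}(u_i)$ on exactly $\lceil a'k|u_i|\rceil$ points of each $B_i$, and zero elsewhere. Its Rayleigh quotient is at least $(1-2\e-o(1))a'k>ak$. Letting $\e\downarrow0$ completes the proof.
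\end{proof}

By monotonicity, for every sequence $y\sim k$ and every fixed $\e>0$,
\begin{equation}\label{cond}
T(y)=n^{-1+o(1)},\qquad\P\big(N>(1+\e)k\mid Y>y\big)\le n^{-\e+o(1)}.
\end{equation}

\section{The tail on the fluctuation scale}\label{sec3}

This section proves the key estimate.

\begin{proposition}\label{key}
For every sequence $y\sim k$ and every fixed $t\in\R$,
\[
T(y+t/b)/T(y)\to e^{-t}.
\]
\end{proposition}

\subsection{Regularity of a conditioned cluster}
Every shell in the definition of $\Xi(h)$ is contained in a member of a fixed family $\mathcal S_h$ with
\begin{equation}\label{shells}
\#\mathcal S_h\le C|Q|h^{-d-1},\qquad|S|\le Ch\quad\text{for }S\in\mathcal S_h.
\end{equation}
Indeed, take the shells of half-width $3h$ with centers in an $h$-net of $Q$ and radii in $h\mathbb Z\cap[0,2]$.

\begin{lemma}\label{rough}
Fix $\e>0$ and let $y\sim k$. For large $n$ and all $0\le u\le\sqrt k$,
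\[
T(y-u)\le e^{(1+\e)(u+1)b}\,T(y).
\]
\end{lemma}

\begin{proof}
It suffices to show that, for every small $\e>0$ and every sequence $y\sim k$,
\begin{equation}\label{step}
T(y+1-\e)\ge e^{-(1+\e)b}T(y)\qquad\text{for large }n.
\end{equation}
Since the sequence is arbitrary, \eqref{step} then holds uniformly on any window of length $\sqrt k+1$ around $y$. Iterating it and renaming $\e$ gives the lemma.

Let $\eta=\e/(2d)$ and $h=e^{-\eta b}$, and let $\delta>0$ be small compared with $\e$. Put $j=\lceil\delta k\rceil$ and $i=\lceil y\rceil-j$. If $Y>y$ and $\omega(S)\ge j$, then $\omega$ contains $j$ points of $S$ and $i$ further points. So for $S\in\mathcal S_h$, by \eqref{mecke} and \eqref{scales},
\[
\P(Y>y,\ \omega(S)\ge j)\le\frac{(\gamma|S|)^j}{j!}\cdot\frac{(\gamma|Q|)^i}{i!}\le n^{-1-\delta\eta+o(1)}.
\]
Combine this with \eqref{cond} and \eqref{shells}. Conditionally on $Y>y$, with probability $1-o(1)$, the configuration is $\delta$-extremal and $\Xi(h)\le\delta k$.

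For such a configuration, Lemma \ref{score}(a) and (c) show that $s\ge1-\e/2$ on the intersection of $Q$ with some ball of radius $h$ centered in $Q$. This set has volume at least $ce^{-\e b/2}$. By Lemma \ref{score}(b), a point added there raises $Y$ by at least $1-\e$. The Mecke formula therefore gives
\[
\E[N;\ Y>y+1-\e]=\gamma\int_Q\P\big(Y(\omega\cup\{z\})>y+1-\e\big)\,dz\ge c\gamma e^{-\e b/2}T(y).
\]
The left side is at most $2kT(y+1-\e)+\E[N;N>2k]$, and the last term is $n^{-2+o(1)}$. Since $\gamma/k=be^{-b}$ and $T(y)=n^{-1+o(1)}$, we obtain \eqref{step}.
\end{proof}

The proof used the bound $\Xi(h)\le\delta k$, which controls the variation of $s$ only up to a small constant. We need to control it on a scale much smaller than $1/b$. Lemma \ref{rough} allows this improvement.

\begin{lemma}\label{fine}
Let $y\sim k$. For every small fixed $\eta>0$,
\[
\P\Big(N\le(1+\eta)k\ \text{ and }\ \Xi(e^{-\eta b})\le ke^{-\eta b/2}\ \Big|\ Y>y\Big)\to1.
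\]
\end{lemma}

\begin{proof}
Put $h=e^{-\eta b}$. For small $\eta$ we have $k\sqrt h\to\infty$. Let $\e\in(0,\eta)$ be small, let $j$ be a fixed integer, and put $\cE=\{Y>y,\ N\le(1+\e)k\}$.

Suppose that $\omega\cup\{z_1,\dots,z_j\}\in\cE$. By \eqref{weyl}, $\omega$ is $\e$-extremal for large $n$. Lemma \ref{score} then gives
\[
Y(\omega)>y-(1+C\sqrt\e)j-1.
\]
Write $(m)_j=m(m-1)\cdots(m-j+1)$. For $S\in\mathcal S_h$, the Mecke formula and Lemma \ref{rough} yield
\[
\E\big[(\omega(S))_j;\ \cE\big]\le(C\gamma h)^j\,T\big(y-(1+C\sqrt\e)j-1\big)\le(C\gamma h)^je^{((1+C\sqrt\e)j+3)b}\,T(y).
\]
If $\omega(S)\ge k\sqrt h$, then $(\omega(S))_j\ge(k\sqrt h/2)^j$. Using $\gamma/k=be^{-b}$, we get
\[
\frac{\P(\omega(S)\ge k\sqrt h,\ \cE)}{T(y)}\le\exp\Big(\big(-\tfrac12\eta j+C\sqrt\e\,j+3+o(1)\big)b\Big).
\]
Choose $\e$ with $C\sqrt\e\le\eta/4$, and then $j$ large. The right side is then $o(1/\#\mathcal S_h)$ by \eqref{shells}. A union bound and \eqref{cond} complete the proof.
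\end{proof}

\subsection{Proof of Proposition \ref{key}}
Since $y$ is arbitrary, it is enough to treat $t\ge0$. By a diagonal argument, Lemma \ref{fine} holds with $\eta$ replaced by some sequence $\eta_n\to0$ with $\eta_n\ge b^{-1/2}$. Put $h=e^{-\eta_nb}$, so that
\begin{equation}\label{hsize}
h=e^{-o(b)},\qquad\sqrt h=o(b^{-3}).
\end{equation}

Let $m=k^{1/4}$. Put each point of $\omega$ into $\omega_1$ independently with probability $m/k$, and let $\omega_0$ consist of the remaining points. Then $\omega_0$ and $\omega_1$ are independent Poisson processes. Write $N_0,Y_0,\Xi_0$ for the quantities attached to $\omega_0$, and put $N_1=N(\omega_1)$. By \eqref{poisson}, for fixed $a>0$,
\begin{equation}\label{red}
\P(N_1\ge am)\le e^{-(a+o(1))mb}.
\end{equation}
Define the following event, which depends only on $\omega_0$:
\[
\cG=\Big\{N_0\le(1+\eta_n)k,\quad\Xi_0(h)\le k\sqrt h,\quad\frac m2\le y-Y_0\le2m\Big\}.
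\]

\smallskip\noindent\textbf{Step 1. The event $\cG$ is typical given $Y>y$.}
Condition on $Y>y$. The first two requirements in $\cG$ hold with high probability by Lemma \ref{fine}, because $\omega_0\subset\omega$. Also $N=(1+o(1))k$, and so $0.9m\le N_1\le1.1m$ with high probability. By \eqref{weyl}, $\omega_0$ is then $o(1)$-extremal, and Lemma \ref{score} gives
\[
y-Y_0\le Y-Y_0\le(1+o(1))N_1\le2m.
\]
For the remaining requirement, we use independence, $Y_0\le Y$, Lemma \ref{rough} and \eqref{red}:
\[
\P(Y_0>y-m/2,\ N_1\ge0.9m)\le T(y-m/2)\,\P(N_1\ge0.9m)\le e^{(0.6-0.9+o(1))mb}\,T(y).
\]
The right side is $o(T(y))$. Consequently, for $t\ge0$,
\begin{equation}\label{restrict}
T(y+t/b)=\P\big(Y>y+t/b,\ \cG,\ N_1\le4m\big)+o(T(y)).
\end{equation}

\smallskip\noindent\textbf{Step 2. The function $s$ takes a continuum of values.}
Fix $\omega_0\in\cG$, let $s$ be its function from Lemma \ref{score}, and put $s_*=\sup_Qs$. All the estimates below are uniform in $\omega_0$.

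By Lemma \ref{score}(a), $s_*=1+o(1)$. Since $\int s\le C$ and $|Q|\to\infty$, there is also a point of $Q$ where $s<1/2$. Join it by a segment to a point where $s\ge s_*-\sqrt h$, and walk along the segment in steps of length at most $h$. By Lemma \ref{score}(c), $s$ changes by at most $C\sqrt h$ in each step.

Hence, for every $\tau\in[1/2,s_*]$, some point $z\in Q$ has $|s(z)-\tau|\le C\sqrt h$. The same bound, with a larger constant, holds on the part of $Q$ within distance $h$ of $z$. By \eqref{hsize},
\begin{equation}\label{bands}
\inf_{\tau\in[1/2,s_*]}\big|\{z\in Q:\ |s(z)-\tau|\le b^{-3}\}\big|\ge ch^d=e^{-o(b)}.
\end{equation}

\smallskip\noindent\textbf{Step 3. Conclusion.}
Let $\Sigma=\sum_{z\in\omega_1}s(z)$ and $x=y-Y_0\in[m/2,2m]$. On $\{N_1\le4m\}$, Lemma \ref{score}(b) gives
\[
Y=Y_0+\Sigma+O(k^{-1/2}),
\]
and the error is $o(1/b)$. By \eqref{bands}, Lemma \ref{llt} in the appendix applies to $\Sigma$. Together with \eqref{red}, its first assertion shows that $\P(N_1>4m)=o(\P(\Sigma>x\mid\omega_0))$. Its second assertion then gives
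\[
\P\big(Y>y+t/b,\ N_1\le4m\mid\omega_0\big)=(e^{-t}+o(1))\,\P(\Sigma>x\mid\omega_0).
\]
This is uniform on $\cG$, because Lemma \ref{llt} holds for arbitrary sequences.

Put $\Theta=\E[\1_{\cG}\,\P(\Sigma>x\mid\omega_0)]$. By \eqref{restrict},
\[
T(y+t/b)=(e^{-t}+o(1))\Theta+o(T(y)).
\]
The case $t=0$ shows that $\Theta\sim T(y)$, and the proposition follows.\qed

\section{Poisson statistics and localization of the eigenvectors}\label{sec4}

Define
\begin{equation}\label{an}
a_n=\inf\{y:\ JT(y)\le1\}.
\end{equation}
By Proposition \ref{first} and \eqref{scales}, $a_n\sim k$. We have $JT(a_n)\le1<JT(a_n-t/b)$ for all $t>0$. Proposition \ref{key} therefore gives
\begin{equation}\label{intensity}
JT(a_n+t/b)\to e^{-t},\qquad t\in\R.
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
We compare $M$ with the block diagonal matrix
\[
\widetilde M=\bigoplus_QM(\mathcal P\cap Q).
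\]
In this proof, distances and diameters refer to the sup norm.

\smallskip\noindent\textbf{Step 1. The block diagonal matrix.}
By \eqref{poisson} and a union bound over a grid of cubes of side $2\ell$, there is a sequence $\e_n\to0$ such that the event
\[
\cE_1=\{\text{every cube of side $\ell$ contains at most $(1+\e_n)k$ points}\}
\]
has high probability. On $\cE_1$, Lemma \ref{gap} shows that each block has at most one eigenvalue above $0.9k$. The eigenvalues of $\widetilde M$ above this level are thus among the $J$ independent and identically distributed variables $Y(\mathcal P\cap Q)$. By \eqref{intensity}, the conclusion of Theorem \ref{thm1} holds for $\widetilde M$.

The top $j$ eigenvectors of $\widetilde M$ are supported on distinct blocks, each of which is $o(1)$-extremal. Such a block has $Y\le N\le(1+\e_n)k$, so $N=(1+o(1))k$. By Lemma \ref{score}(a), its eigenvector $v$ has $Y\|v\|_\infty^2=1+o(1)$. Hence the conclusion of Theorem \ref{thm2} also holds for $\widetilde M$.

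\smallskip\noindent\textbf{Step 2. Dense cells form small clusters.}
Work on $\cE_1$. Let $M'$ and $\widetilde M'$ be obtained from $M$ and $\widetilde M$ by setting to zero all entries indexed by points at distance more than $r$. By the decay of $f$ and the row-sum bound for the operator norm,
\begin{equation}\label{trunc}
\|M-M'\|+\|\widetilde M-\widetilde M'\|\le\zeta,\qquad\zeta=Cke^{-cr}.
\end{equation}
Note that $\zeta$ is smaller than every negative power of $\log n$.

Partition $\Lambda$ into cells with a common side in $[1/2,1]$. Call a cell \emph{dense} if it contains more than $\eta k$ points. We fix the constant $\eta\in(0,1)$ so small that, for every $x$,
\begin{equation}\label{light}
\sum_{y\in\mathcal P,\ y\text{ not in a dense cell}}|f(x-y)|\le k/4.
\end{equation}
The same sum over all $y\in\mathcal P$ is at most $Ck$.

Link two dense cells if their distance is at most $3r^2$, and call the connected components \emph{clusters}. A cluster has at most $2/\eta$ cells. Otherwise a connected family of $\lfloor2/\eta\rfloor+1$ dense cells would place more than $2k$ points in a cube of side $\ell$.

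The \emph{territory} of a cluster is its $r^2$-neighborhood in $\Lambda$. Distinct territories are at distance more than $r$, and each has diameter at most $\ell_1=10r^2/\eta$.

\smallskip\noindent\textbf{Step 3. Restriction to the territories.}
Let $H$ be $M'$ or $\widetilde M'$. Let $H_0$ keep only those entries of $H$ whose two indices lie in the same territory. Let $\Pi$ be the coordinate projection onto the points at distance more than $r(r-1)$ from all dense cells. Then
\begin{equation}\label{difference}
H-H_0=\Pi(H-H_0)\Pi.
\end{equation}
Indeed, a nonzero entry of $H-H_0$ has one index outside all territories, and the other index within distance $r$ of it.

Let $G$ be $H$ or $H_0$. A path of $r-1$ steps of length at most $r$, started at a point retained by $\Pi$, never enters a dense cell. So \eqref{light} gives $\|\Pi G^{r-1}\|\le(k/4)^{r-1}$.

A unit vector $v$ in the spectral subspace of $G$ for $(k/2,\infty)$ can be written as $v=G^{r-1}u$ with $\|u\|_2\le(2/k)^{r-1}$. Hence $\|\Pi v\|_2\le2^{1-r}$. By \eqref{difference}, after adjusting the constants in $\zeta$,
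\begin{equation}\label{quasi}
\|(H-H_0)v\|_2\le\zeta.
\end{equation}
This holds on the spectral subspaces of both matrices. By the min--max principle,
\[
|\lambda_i(H)-\lambda_i(H_0)|\le\zeta
\]
whenever one of these two eigenvalues exceeds $k/2+\zeta$.

\smallskip\noindent\textbf{Step 4. Boundaries of blocks.}
Fix $t>0$ and put $y=a_n-t/b$. Let $\cE_2$ be the event that $Y(\mathcal P\cap U)\le y$ for every set $U$ of diameter at most $\ell_1$ that meets two blocks.

All such sets are contained in members of a fixed family of at most $CJ(\ell/\ell_1)^{d-1}$ cubes of side $2\ell_1$. Let $q$ be the probability that $Y>y$ for a Poisson process of intensity $\gamma$ in one such cube. A block contains $J'\ge c(\ell/\ell_1)^d$ disjoint cubes of this size. By monotonicity, $T(y)\ge1-(1-q)^{J'}$, and so $q\le2T(y)/J'$ for large $n$. Using \eqref{intensity},
\[
\P(\cE_2^c)\le C\,\frac{\ell_1}{\ell}\,JT(y)=O(r^{-2}e^t)\to0.
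\]

The matrices $M_0'$ and $\widetilde M_0'$ from Step 3 are direct sums over the territories, together with a zero block. Their summands agree on each territory that lies in a single block. On any other territory, both summands have largest eigenvalue at most $y+\zeta$ on $\cE_1\cap\cE_2$, by \eqref{trunc} and interlacing. So $M'_0$ and $\widetilde M'_0$ have the same eigenvalues and eigenvectors above $y+\zeta$.

\smallskip\noindent\textbf{Step 5. Conclusion.}
By Step 1, the limiting probability of the event $\{\lambda_{j+1}(\widetilde M)>y+1/b\}$ tends to $1$ as $t\to\infty$. On the intersection of this event with $\cE_1\cap\cE_2$, the top $j+1$ eigenvalues of the six matrices
\[
\widetilde M,\quad\widetilde M',\quad\widetilde M'_0,\quad M'_0,\quad M',\quad M
\]
agree up to $4\zeta=o(1/b)$. This proves Theorem \ref{thm1}.

The limiting Poisson process is simple. So with high probability, the top $j+1$ eigenvalues of each of the six matrices are separated by at least $b^{-2}$. Let $i\le j$. By \eqref{trunc}, \eqref{quasi} and Step 4, the $i$th eigenvector of each matrix in the list satisfies the $i$th eigenvalue equation of the next one up to an error $2\zeta$. By the spectral theorem, the two eigenvectors differ, up to sign, by at most $C\zeta b^2$.

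Thus $v_i$ is within $C\zeta b^2$, up to sign, of the $i$th eigenvector of $\widetilde M$. Theorem \ref{thm2} now follows from Step 1.
\end{proof}

\begin{remark}[Fixed number of points]\label{binomial}
Let $\mathcal P^+$ be a Poisson process of intensity $(1+n^{-1/3})\gamma$. With high probability it has between $n$ and $n+2n^{2/3}$ points. Deleting a uniformly chosen surplus leaves $n$ independent uniform points.

For fixed $t$, the number of blocks of $\mathcal P^+$ above the level $a_n-t/b$ is tight, and each has at most $2k$ points. With high probability none of them loses a point. In all other blocks $Y$ can only decrease, and the events $\cE_1$ and $\cE_2$ are preserved. The comparison in Steps 2--5 is deterministic on these events. So the theorems hold for $n$ uniform points, with the centering of $\mathcal P^+$.
\end{remark}

\section{Properties of the LLN constant}\label{sec5}

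We now drop the normalization $\kappa=1$.

\subsection{General kernels}
Clearly $f(0)\le\kappa(f)\le\|f\|_\infty$. Equal weights on $q$ distant points give a value close to $f(0)/q$, so $\kappa(f)\ge0$.

If $f(0)=\|f\|_\infty$, then $\kappa(f)=f(0)$. In particular, $\kappa(f_0)=1$.

In general the constant $\|f\|_\infty$ in the upper bound of \cite{Bor} is not sharp. For $f=\1\{1/2<\|x\|\le1\}$, the Motzkin--Straus theorem \cite{MS} gives $\kappa(f)=1-1/q$. Here $q$ is the largest number of points with all pairwise distances in $(1/2,1]$. The spectral radius is then asymptotic to $(1-1/q)k_n$.

\subsection{The lower edge of the random geometric graph}
The constant $\kappa_-$ is the supremum of
\[
\Phi(u)=-\langle u,(A+I)u\rangle
\]
over the adjacency matrices $A$ of finite geometric graphs and over $\|u\|_1=1$. Splitting $u$ into positive and negative parts gives
\[
\Phi(u)\le2\|u_+\|_1\|u_-\|_1\le\tfrac12.
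\]
A path on four vertices can be realized on a line, and $u=(1,-2,2,-1)/6$ gives $\Phi(u)=1/6$. Hence $\frac16\le\kappa_-\le\frac12$ for every norm.

Now let the norm be Euclidean and $d\ge2$, and put $q=\lfloor d/2\rfloor+1$. In two orthogonal subspaces, take regular simplices with $q$ vertices, centered at the origin, of circumradius $1/\sqrt2$. Distances within a simplex exceed $1$, and distances between the simplices equal $1$. The graph is therefore $K_{q,q}$, and weights $\pm1/(2q)$ give
\begin{equation}\label{kqq}
\kappa_-\ge\frac12-\frac1{2q}.
\end{equation}
This is $1/4$ for $d=2$, and it tends to $1/2$ as $d\to\infty$.

\begin{lemma}\label{values}
We have $\kappa_-\le1/6$ on the line and $\kappa_-\le1/4$ in the Euclidean plane.
\end{lemma}

\begin{proof}
Fix a finite geometric graph, and let $u$ be a maximizer of $\Phi$ with minimal support. Put $\mu=\Phi(u)$. We may assume $\mu>0$.

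We use the shifting argument of \cite{MS}. If $u$ had the same sign at two adjacent vertices, then $\Phi$ would be affine as weight is moved from one to the other, and the support could be reduced. So the support induces a bipartite graph, whose two sides are given by the signs. We restrict attention to this graph. With $p_i=|u_i|$, the Lagrange conditions read
\begin{equation}\label{lagrange}
\sum_{j\sim i}p_j=p_i+\mu\qquad\text{for every vertex }i.
\end{equation}

\smallskip\noindent\textbf{Case 1. $d=1$.}
Two neighbors on the same side of a point would be adjacent, so every component is a path. Label one component $1,\dots,q$, and put $p_0=p_{q+1}=0$. By \eqref{lagrange}, $q\ge2$. Adding two consecutive equations gives
\[
p_i+p_{i+3}=2\mu,\qquad0\le i\le q-2.
\]
This excludes $q=2$. If $q=3$, the weights are $2\mu,3\mu,2\mu$. If $q\ge4$, summing over $i=0,1,2$ gives $p_0+\dots+p_5=6\mu$. In both cases $6\mu\le1$.

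\smallskip\noindent\textbf{Case 2. $d=2$.}
We need two standard facts about disk graphs.

First, every degree is at most $5$. Among six neighbors of a point, two subtend an angle of at most $60^\circ$ and hence are adjacent.

Second, two nonadjacent vertices have at most two common neighbors. The line through the two vertices cuts the intersection of their unit disks into two halves. Each half lies in a Reuleaux triangle of diameter $1$, so it contains at most one common neighbor.

Let $i$ be a vertex of degree $D$. For $l\ne i$, let $c_l\le2$ be the number of common neighbors of $i$ and $l$. Summing \eqref{lagrange} over the neighbors of $i$ gives
\begin{equation}\label{second}
\sum_{l\ne i}c_lp_l=(D+1)\mu-(D-1)p_i.
\end{equation}
Therefore the side containing $i$ has total weight at least
\begin{equation}\label{side}
p_i+\tfrac12\big((D+1)\mu-(D-1)p_i\big)=2\mu+\tfrac12(3-D)(p_i-\mu).
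\end{equation}
By \eqref{lagrange}, the other side has weight at least $p_i+\mu$. If some vertex has $p_i\ge\mu$, adding the two bounds gives
\[
1\ge4\mu+\tfrac12(5-D)(p_i-\mu)\ge4\mu.
\]

Suppose instead that all weights are less than $\mu$. Then \eqref{lagrange} forces $D\ge2$ at every vertex $i$. If $D\ge3$, the side of $i$ has weight at least $2\mu$ by \eqref{side}. If $D=2$, then at most one $l\ne i$ has $c_l=2$, since otherwise the two neighbors of $i$ would have three common neighbors. By \eqref{second}, the side of $i$ then has weight at least $3\mu-\max_lp_l>2\mu$. So both sides have weight at least $2\mu$, and again $4\mu\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
The bounds and values of $\kappa_-$ follow from the discussion above, \eqref{kqq} and Lemma \ref{values}. Theorems \ref{thm1} and \ref{thm2} apply to $f_0$ and $-f_0$. Passing from $M$ to $A=M-I$ only shifts the centerings.

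It remains to prove independence. The blocks do not depend on the kernel. In a block with $N$ points, the squares of the eigenvalues of $M(\omega)$ sum to at most $N^2$. Hence a block with
\[
\lambda_{\max}\ge(1-o(1))k\qquad\text{and}\qquad\lambda_{\min}\le-(\kappa_--o(1))k
\]
has $N\ge(\sqrt{1+\kappa_-^2}-o(1))k$. By Proposition \ref{first}, this has probability $o(1/J)$. The blocks are independent, so the two exceedance processes converge jointly to independent Poisson processes. The comparison in Section \ref{sec4} transfers this to $M$.\qed

\section{Appendix}

We prove the estimate for compound Poisson sums used in Section \ref{sec3}. The proof is the exponential tilting of Bahadur and Rao \cite{BR}, combined with the Fourier proof of the non-lattice local limit theorem \cite{Sto}. We give the details because the jump distribution depends on $n$.

\begin{lemma}\label{llt}
Let $m=k^{1/4}$, and let $\omega_1$ be a Poisson process on $Q$ of intensity $\gamma m/k$. Let $s=s_n:Q\to[0,\infty)$ be measurable, with $s_*=\sup_Qs\to1$ and
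\begin{equation}\label{hyp}
\inf_{\tau\in[1/2,s_*]}\big|\{z\in Q:|s(z)-\tau|\le b^{-3}\}\big|\ge e^{-o(b)}.
\end{equation}
Put $\Sigma=\sum_{z\in\omega_1}s(z)$. If $x=x_n\in[m/2,2m]$ and $t_n\to t\in\R$, then
\[
\P(\Sigma>x)\ge e^{-(3+o(1))mb},\qquad\frac{\P(\Sigma>x+t_n/b)}{\P(\Sigma>x)}\to e^{-t}.
\]
\end{lemma}

\begin{proof}
The set $\{s\ge0.9\}$ has volume at least $e^{-o(b)}$, and $\Sigma>x$ if this set contains $\lceil3m\rceil$ points. So the first assertion follows from \eqref{poisson}.

\smallskip\noindent\textbf{Step 1. Tilting.}
Choose $\beta$ so that the measure $\mu(dz)=(\gamma m/k)e^{\beta s(z)}dz$ satisfies $\int s\,d\mu=x$. This means that $\int_Qse^{\beta s}=e^{(1+o(1))b}$. Since $|Q|=e^{o(b)}$, we have $\beta>0$, and \eqref{hyp} gives
\[
e^{\beta(s_*-b^{-3})-o(b)}\le\int_Qse^{\beta s}\le e^{\beta s_*+o(b)}.
\]
Hence $\beta\sim b$.

Let $\P_\beta$ be the law under which $\omega_1$ has intensity measure $\mu$, and put $U=\beta(\Sigma-x)$. For a constant $Z$ not depending on $u$,
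\begin{equation}\label{tilt}
\P(\Sigma>x+u/\beta)=Z\,\E_\beta[e^{-U};\ U>u].
\end{equation}
Under $\P_\beta$, the sum $\Sigma$ has mean $x$ and variance $V=\int s^2d\mu$. The set $\{s\le1/2\}$ contributes at most $me^{-b/2+o(b)}=o(m)$ to the mean. Therefore $V\asymp m$.

\smallskip\noindent\textbf{Step 2. The characteristic function.}
Let
\[
\varphi(\theta)=\E_\beta e^{i\theta(\Sigma-x)}=\exp\int(e^{i\theta s}-1-i\theta s)\,d\mu.
\]
Since $0\le s\le2$, we have $|\varphi(\theta)|\le e^{-c\theta^2V}$ for $|\theta|\le1$. Also $\varphi(\theta/\sqrt V)\to e^{-\theta^2/2}$ for each fixed $\theta$.

Fix $R\ge1$ and let $1\le|\theta|\le R\beta$. Put $\tau_1=s_*$ and $\tau_2=s_*-1/(R\beta)$. Then $|\theta\tau_1-\theta\tau_2|$ lies in $[1/(R\beta),1]$. So for some $i\in\{1,2\}$, the number $\theta\tau_i$ is at distance at least $1/(2R\beta)$ from $2\pi\mathbb Z$.

On the set $\{|s-\tau_i|\le b^{-3}\}$ we have $\theta s=\theta\tau_i+O(Rb^{-2})$, and hence $1-\cos(\theta s)\ge cR^{-2}b^{-2}$ for large $n$. By \eqref{hyp}, this set has $\mu$-measure at least $me^{-o(b)}$. Since $e^{o(b)}=m^{o(1)}$,
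\[
|\varphi(\theta)|=\exp\Big(-\int(1-\cos\theta s)\,d\mu\Big)\le e^{-\sqrt m},\qquad1\le|\theta|\le R\beta.
\]

\smallskip\noindent\textbf{Step 3. The local limit theorem.}
Let $\pi_n$ be the law of $U$ under $\P_\beta$, multiplied by $\beta\sqrt{2\pi V}$. Let $F$ be a Schwartz function whose Fourier transform $\widehat F(\xi)=\int F(u)e^{-i\xi u}du$ is supported in $[-R,R]$. By Fourier inversion, Step 2 and dominated convergence,
\[
\int F\,d\pi_n=\sqrt{\frac V{2\pi}}\int_{-R\beta}^{R\beta}\widehat F(\theta/\beta)\varphi(\theta)\,d\theta\ \longrightarrow\ \widehat F(0)=\int F.
\]
Apply the same formula to the translates of one such function with $F\ge\1_{[0,1]}$. This shows that $\sup_u\pi_n([u,u+1])\le C$.

The functions $F$ considered here, with $R$ arbitrary, are dense in the Schwartz space. Hence every vague limit point of $(\pi_n)$ is Lebesgue measure. Together with the uniform bound, this gives
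\[
\int_{(u_n,\infty)}e^{-u}\,\pi_n(du)\to e^{-t}\qquad\text{whenever }u_n\to t.
\]
Use this in \eqref{tilt}, first with $u_n=t_n\beta/b$ and then with $u_n=0$, and take the ratio.
\end{proof}

\end{document}
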